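\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ZFU{\textup{ZFU}}
\newcommand\OD{\textup{OD}}
\newcommand\val{\textup{val}}
\newcommand\supp{\textup{supp}}
\newcommand\cf{\textup{cf}}
\newcommand\Seq{\mathscr{S}}
\newcommand\C{\mathscr{C}}
\newcommand\res{\mathord{\upharpoonright}}

\title{Hume's Principle and Plenitude without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hume's Principle holds on a set $X$ if the cardinalities of the subsets of $X$ can be represented by elements of $X$. It holds on every infinite well-orderable set. We show that it is consistent with ZF + DC + $\neg$AC that it holds on no other set. It is also consistent with ZF + DC that it holds on no set into which the reals inject. Hence ZF does not prove that Hume's Principle is unbounded or semantically conservative. On the other hand, Small Violations of Choice (SVC) implies that every set injects into a model of Hume's Principle. As an application to urelement set theory, we show that treating cardinals as urelements can force the Axiom of Plenitude.
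\end{abstract}

\maketitle

\section{Introduction}

A cardinality assignment gives two sets the same value exactly when they are equinumerous. In ZFU, that is, ZF with urelements, no such assignment need be definable \cite{Gauntt,Levy}. Yao \cite{YaoPlenitude} treats its existence as a choice principle and shows that, together with Collection and enough urelements, it yields the Reflection Principle. Glazer and Yao \cite{GlazerYao} continue this work, and they prove Yao's conjecture that Collection implies Reflection under Blass's principle of \textit{Small Violations of Choice} (SVC).

When the urelements form a set, Scott's trick defines cardinality with no choice at all. But Scott's cardinals need not be among the things being counted, and Frege's theory of number requires that they be. For a set $X$, this requirement is \textit{Hume's Principle}.
\begin{itemize}
\item[] (HP) There is a function $\#\colon P(X)\to X$ such that for all $A,B\subseteq X$, $\#A=\#B$ if and only if $A$ and $B$ are equinumerous.
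\end{itemize}
Boolos observed that under the Axiom of Choice, HP holds on every infinite set (see \cite{Boolos,FriedmanFOM}). This fact underlies the neo-Fregean view that HP, unlike its ``bad companions'', adds numbers without constraining what else there is \cite{Wright,Weir}. That view is made precise by the following two statements, of which the second is the weaker.
\begin{itemize}
\item[] (Stability) There is a set $X$ such that HP holds on every set into which $X$ injects.
\item[] (Unboundedness) Every set injects into a set on which HP holds.
\end{itemize}
Shapiro asked in 2003 whether Boolos's use of choice is necessary, and in particular whether HP can fail on the continuum; see Friedman's reply \cite{FriedmanFOM}. Roberts and Shapiro \cite{RobertsShapiro} argue that the appeal to stability rests on choice assumptions that an abstractionist should reject.

A failure of HP on particular domains leaves room for a natural response: add the missing numbers to the domain, and repeat if necessary. Unboundedness says that some enlargement always suffices. In this paper we ask whether that can be proved without choice. In Section \ref{section:ZFU} we show that it holds in the usual choiceless models.

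\begin{theorem}\label{thm:SVC}
Over $\ZFU$, SVC implies Unboundedness.
\end{theorem}

\noindent Our main results, proved in Section \ref{section:independence}, show that it can nevertheless fail. The first gives the worst possible failure, since HP provably holds on all infinite well-orderable sets.

\begin{theorem}\label{thm:main}
If ZF is consistent, then so is ZF + DC + $\neg$AC + ``HP holds on a set if and only if it is infinite and well-orderable''.
\end{theorem}

\begin{theorem}\label{thm:reals}
If ZF is consistent, then so is ZF + DC + ``HP holds on no set into which $\mathbb R$ injects''.
\end{theorem}

In the model of Theorem \ref{thm:main}, HP semantically entails that the domain can be well-ordered, although this is not a second-order validity. In the model of Theorem \ref{thm:reals}, no standard model of HP has a subdomain carrying a complete ordered field. So HP is not semantically conservative over the second-order theory of the reals, and it has no standard model in common with abstraction principles that generate the reals, such as those of \cite{Hale}. These statements concern full second-order semantics; the deductive consistency of HP is not at issue. The proofs use only the direction of HP from $\#A=\#B$ to equinumerosity. They therefore exclude from non-well-orderable domains in the first model, and from domains containing the reals in the second, every abstraction principle whose equivalence relation refines equinumerosity.

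Finally, we return to urelements. Let $\ZFU^\#$ be $\ZFU$ with a new function symbol $\#$, allowed in Separation and Replacement, and the axiom that $\#$ maps sets of urelements to urelements in accordance with HP. \textit{Plenitude} says that every ordinal is equinumerous to a set of urelements. With choice, $\ZFU^\#$ is compatible with the urelements forming a set of any infinite size, whatever the pure sets are like. Without choice the situation is different.

\begin{theorem}\label{thm:plenitude}
There is a sentence $\Sigma$ about pure sets such that the theory $\ZFU^\#$ + DC + $\Sigma$ + ``some set of urelements is equinumerous to $\mathbb R$'' is consistent relative to ZF and proves Plenitude.
\end{theorem}

Our models are class products of Cohen's first model, of the kind used by Monro \cite{Monro} and by Karagila \cite{Karagila}, who embeds all partial orders into the cardinals in this way. The continuity and support lemmas adapt those of Halpern and L\'evy \cite{HalpernLevy}. The new points are an arrangement of the generics that lets $\#$ climb through all the power sets $P(\alpha)$, including at singular cardinals, and a proof that every non-well-orderable set starts this climb. We know of no earlier model in which Unboundedness fails.

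\section{Preliminaries}

We follow the notation of \cite{YaoPlenitude}. $\ZFU$ has Replacement and permits a proper class of urelements; ZF is the special case with none. We write $x\sim y$ if there is a bijection from $x$ to $y$, and $x\preceq y$ if there is an injection. We write $x\preceq^* y$ if $x$ is empty or a surjective image of $y$. $\aleph(x)$ is the least ordinal that does not inject into $x$, and $\aleph^*(x)$ is the least nonzero ordinal onto which $x$ does not map. $\bigsqcup_{i\in I}B_i$ denotes $\bigcup_{i\in I}\{i\}\times B_i$. A set is \textit{realized} if it is equinumerous to a set of urelements. DC$_\delta$ is dependent choice for sequences of length $\delta$, and DC is DC$_\omega$.

\begin{definition}
Let $\C$ be a class. A \textit{weak Hume function} on $\C$ is a class function $\#$ from the sets $A\subseteq\C$ into $\C$ such that $\#A=\#B$ implies $A\sim B$. It is a \textit{Hume function} if the converse implication holds as well.
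\end{definition}

\noindent Thus HP holds on a set just in case the set carries a Hume function.

\begin{prop}\label{prop:WO}
Every infinite well-orderable set carries a Hume function. No finite set carries a weak Hume function.
\end{prop}
\begin{proof}
For an infinite initial ordinal $\kappa$ and $A\subseteq\kappa$, let $\#A=0$ if $|A|=\kappa$, and let $\#A$ be the ordinal $1+|A|$ otherwise. A set with $n$ elements has subsets of $n+1$ different sizes.
\end{proof}

SVC \cite{Blass} states that there is a set $S$ such that every $x$ satisfies $x\preceq^*S\times\alpha$ for some ordinal $\alpha$. It holds in permutation models and set-generic symmetric extensions built from models of choice, and in $L(\mathbb R)$. If $f$ maps $S\times\alpha$ onto $x$, then $x\preceq P(S)\times\alpha$: send $y$ to $\langle\{s\mid f(s,\beta)=y\},\beta\rangle$, where $\beta$ is least such that this set is nonempty. So under SVC there is a nonempty $S$ such that every set \textit{injects} into some $S\times\alpha$, and hence is also $\preceq^* S\times\alpha$. We call such an $S$ a \textit{seed}.

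\section{$\ZFU$ Results}\label{section:ZFU}

\subsection{Independent families and ladders}
We first isolate a configuration that prevents a set from containing its own cardinals.

\begin{definition}
Let $\lambda$ be an ordinal and $\theta$ an infinite ordinal.
\begin{enumerate}
\item A sequence $\langle B_\xi\mid\xi<\lambda\rangle$ is \textit{independent} if there is no $\xi<\lambda$ such that $B_\xi\preceq\bigsqcup_{\eta\in\lambda-\{\xi\}}B_\eta$.
\item A \textit{$\theta$-ladder of length $\lambda$} is an independent sequence $\langle B_\xi\mid\xi<\lambda\rangle$ such that $B_\xi\subseteq P(\max\{\theta,\xi\})$ for every $\xi<\lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:count}
Let $\#$ be a weak Hume function on $\C$, let $\langle B_\xi\mid\xi<\lambda\rangle$ be independent, and let $\langle g_\xi\mid\xi<\lambda\rangle$ be a sequence of injections $g_\xi\colon B_\xi\to\C$. Then
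$$Z\mapsto\#\Big(\bigcup_{\xi\in Z}g_\xi[B_\xi]\Big)$$
is an injection from $P(\lambda)$ into $\C$.
\end{lemma}
\begin{proof}
Let $X_Z=\bigcup_{\xi\in Z}g_\xi[B_\xi]$. We have $X_Z\preceq\bigsqcup_{\xi\in Z}B_\xi$, by sending $x$ to $\langle\xi,g_\xi^{-1}(x)\rangle$ for the least $\xi\in Z$ with $x\in g_\xi[B_\xi]$. If $\#X_Z=\#X_{Z'}$ and $\xi\in Z-Z'$, then
$$B_\xi\preceq X_Z\sim X_{Z'}\preceq\bigsqcup_{\eta\in\lambda-\{\xi\}}B_\eta,$$
contrary to independence.
\end{proof}

\begin{lemma}\label{lemma:climb}
Let $\#$ be a weak Hume function on $\C$, and suppose that there is a $\theta$-ladder of length $\lambda\geq\theta$. If $P(\theta)$ injects into $\C$, then so does $P(\lambda)$.
\end{lemma}
\begin{proof}
Fix the ladder $\langle B_\xi\mid\xi<\lambda\rangle$ and an injection $e_\theta\colon P(\theta)\to\C$. We define injections $e_\alpha\colon P(\alpha)\to\C$ for $\theta<\alpha\leq\lambda$ by recursion. For each $\xi<\alpha$ we have $\max\{\theta,\xi\}<\alpha$, so $g_\xi=e_{\max\{\theta,\xi\}}\res B_\xi$ is already defined. The sequence $\langle B_\xi\mid\xi<\alpha\rangle$ is independent. Let $e_\alpha$ be the injection displayed in Lemma \ref{lemma:count}. Since $e_\alpha$ is explicitly defined from the earlier maps, the recursion uses no choice.
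\end{proof}

\begin{corollary}\label{cor:ladder}
Suppose that there are $\theta$-ladders of every length. Then no set $X$ with $P(\theta)\preceq X$ carries a weak Hume function. In particular, $P(\theta)$ is not well-orderable.
\end{corollary}
\begin{proof}
Otherwise Lemma \ref{lemma:climb} injects $P(\aleph(X))$, and hence $\aleph(X)$, into $X$. The last assertion follows from Proposition \ref{prop:WO}.
\end{proof}

\subsection{SVC and Unboundedness}
The next lemma is well known. We include a direct proof.

\begin{lemma}\label{lemma:regular}
SVC implies that there are arbitrarily large regular cardinals.
\end{lemma}
\begin{proof}
Let $S$ be a seed and $\lambda$ an infinite initial ordinal. Put $Q=S^{<\omega}\times\lambda$ and $\delta=\aleph^*(Q)$. Since $Q$ absorbs an additional point, $\delta$ is a limit ordinal. It suffices to show that $\cf(\delta)>\lambda$.

Suppose that $\langle\delta_i\mid i<\lambda\rangle$ is a sequence of nonzero ordinals below $\delta$ with supremum $\delta$. Let $g$ map some $S\times\alpha$ onto the set of all surjections from $Q$ onto ordinals. For each $i$, let $\beta_i$ be least such that $g(s,\beta_i)$ has range $\delta_i$ for some $s\in S$. Then $\langle s,i,u\rangle\mapsto g(s,\beta_i)(u)$ maps $S\times\lambda\times Q$ onto $\delta$. But $S\times\lambda\times Q\preceq Q$, so $Q$ maps onto $\delta$, which is a contradiction.
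\end{proof}

We now prove Theorem \ref{thm:SVC}. As in \cite{GlazerYao}, we describe subsets of $S\times\kappa$ by order types rather than cardinalities, which avoids having to choose bijections.

\begin{proof}[Proof of Theorem \ref{thm:SVC}]
Let $S$ be a seed. It is enough to find arbitrarily large $\kappa$ such that $S\times\kappa$ carries a Hume function. For each ordinal $\beta$, let $O_\beta$ be the set of functions from $P(S)$ to $\beta$. By Lemma \ref{lemma:regular}, fix an infinite regular $\delta\geq\aleph(P(S))$. Taking suprema of increasing $\delta$-sequences, we obtain arbitrarily large initial ordinals $\kappa$ of cofinality $\delta$ such that
$$\aleph^*(P(O_\beta))<\kappa\quad\text{for all }\beta<\kappa.$$
Fix such a $\kappa$.

For $A\subseteq S\times\kappa$, let $A_\xi=\{s\mid\langle s,\xi\rangle\in A\}$. For $T\subseteq S$, let $\tau$ be the order type of $\{\xi<\kappa\mid A_\xi=T\}$, and put $o_A(T)=0$ if $\tau=\kappa$ and $o_A(T)=1+\tau$ otherwise. If $o_A=o_B$, then the unique order isomorphisms between these sets of ordinals combine into a permutation $\sigma$ of $\kappa$ with $B_{\sigma(\xi)}=A_\xi$ for all $\xi$. Hence $o_A=o_B$ implies $A\sim B$.

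The set $\{A_\xi\mid\xi<\kappa\}$ is a well-orderable subset of $P(S)$, so it has size less than $\delta$. Outside this set, $o_A$ has the constant value $1$. Therefore $o_A\in O_\beta$ for some $\beta<\kappa$. Let $\beta(A)$ be the least $\beta$ such that $o_B\in O_\beta$ for some $B\subseteq S\times\kappa$ with $B\sim A$, and let
$$c(A)=\{o_B\mid B\subseteq S\times\kappa\land B\sim A\}\cap O_{\beta(A)}.$$
The pair $\langle\beta(A),c(A)\rangle$ depends only on the cardinality of $A$. It also determines that cardinality, since $c(A)$ is nonempty. So it remains to inject $W=\bigsqcup_{\beta<\kappa}P(O_\beta)$ into $S\times\kappa$.

Fix an injection $g\colon W\to S\times\gamma$ for some ordinal $\gamma$. For $\beta<\kappa$, let $Z_\beta\subseteq\gamma$ be the set of second coordinates of members of $g[\{\beta\}\times P(O_\beta)]$. It is a surjective image of $P(O_\beta)$, so its order type is less than $\kappa$. If $g(\beta,c)=\langle s,\xi\rangle$, send $\langle\beta,c\rangle$ to $\langle s,\beta,\eta\rangle$, where $\eta$ is the order type of $Z_\beta\cap\xi$. This injects $W$ into $S\times\kappa\times\kappa\sim S\times\kappa$.
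\end{proof}

\section{Independence Results}\label{section:independence}

\subsection{A general construction}
By Theorem \ref{thm:SVC} our models must violate SVC, and we use class forcing. We start in $L$ and fix an infinite regular cardinal $\theta$. All cardinal notions in the construction are computed in $L$.

A \textit{block} is a triple $b=\langle\kappa,\tau,\zeta\rangle$, where $\kappa\geq\theta$ is regular, $\tau<\kappa$ and $\zeta<\kappa^+$. The \textit{coordinates} of $b$ are the pairs $\langle b,\eta\rangle$ with $\eta<\kappa^+$. We call $\kappa$ the \textit{level} of $b$ and of its coordinates.

A \textit{condition} is a function $p$ into $2$ whose domain is a set of pairs $\langle i,\varepsilon\rangle$, where $i$ is a coordinate and $\varepsilon$ is less than the level of $i$. We require that for every regular $\gamma$, fewer than $\gamma$ of these pairs have $i$ of level at most $\gamma$. Conditions are ordered by reverse inclusion. We write $\supp(p)$ for the set of coordinates that occur in $p$, and $p\res E$ for the part of $p$ with coordinates in $E$.

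This is the Easton product that adds $\kappa^+$ Cohen subsets to each regular $\kappa\geq\theta$. Let $G$ be generic for it. We use the following standard facts (\cite{Easton}, \cite[Chapter 15]{Jech}, \cite[Chapter 2]{FriedmanBook}).
\begin{itemize}
\item[(E1)] The forcing theorem holds, cofinalities are preserved, and $L[G]$ satisfies ZFC in the language with a predicate for $G$.
\item[(E2)] Every function in $L[G]$ from an ordinal less than $\theta$ into $L$ belongs to $L$.
\item[(E3)] Every function in $L[G]$ from $\theta$ into $L$ belongs to the extension of $L$ by the level-$\theta$ part of the forcing, and that part has the $\theta^+$-chain condition.
\end{itemize}
As usual, the argument can be phrased in terms of the forcing relation, so only the consistency of ZF is needed. For a coordinate $i$ of level $\kappa$, let $a_i\colon\kappa\to2$ be the generic function added at $i$. The $a_i$ are pairwise distinct, and a condition belongs to $G$ exactly when it agrees with them.

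\begin{definition}
A set $E\in L$ of coordinates is \textit{narrow} if, for every regular $\gamma$, fewer than $\gamma$ members of $E$ have level at most $\gamma$. It is \textit{wide} if this holds for every regular $\gamma>\theta$.
\end{definition}

We build two models at once. For the \textit{narrow model}, a \textit{support} is a narrow set; for the \textit{wide model}, it is a wide set. In both cases, supports are closed under finite unions and under subsets in $L$, and $\supp(p)$ is a support for each condition $p$.

A \textit{move} of a support $E$ is an injection $h\in L$ with domain $E$ that sends each coordinate to a coordinate of the same block. Then $h[E]$ is a support. A support contains at most $\kappa$ of the $\kappa^+$ coordinates of any block of level $\kappa$. This has two consequences.
\begin{itemize}
\item[(M1)] For supports $D\subseteq E$ and $F$, some move of $E$ is the identity on $D$ and sends $E-D$ outside $F$.
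\item[(M2)] Every move extends to a block-preserving permutation of the coordinates that belongs to $L$ and is the identity outside a set.
\end{itemize}
For a move $h$ of $E$, let $a\circ h=\langle a_{h(i)}\mid i\in E\rangle$. When $h$ is the identity we write $a\res E$. Let $\Seq$ be the class of all sequences $a\circ h$.

A permutation $\pi$ as in (M2) acts on conditions by $(\pi p)(\pi i,\varepsilon)=p(i,\varepsilon)$. It sends the canonical name for $a\circ h$ to the canonical name for $a\circ(\pi\circ h)$, and so it fixes the canonical class name for $\Seq$. The symmetry lemma therefore applies to formulas in $\in$ and $\Seq$.

From now on, \textit{definable} means definable in $\langle L[G],\in,\Seq\rangle$. For $s\in\Seq$, let $\OD(s)$ be the class of sets definable from $s$ and ordinals. By the usual reflection argument, there is a function $\val$, definable without parameters, such that $\OD(s)=\{\val(\alpha,s)\mid\alpha\in Ord\}$ for all $s\in\Seq$. Put $\OD_E=\OD(a\res E)$. Note that $L\subseteq\OD_\emptyset$, that $\OD_E$ increases with $E$, and that $\OD(a\circ h)=\OD_{h[E]}$ for every move $h$ of $E$. Define
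$$N=\Big\{x \Bigm| TC(\{x\})\subseteq\bigcup_{s\in\Seq}\OD(s)\Big\}.$$
The class $N$ is transitive and definable without parameters. Since supports are closed under finite unions, any subset of $N$ that is definable from finitely many members of $N$ belongs to $N$. In particular, $N$ is closed under the G\"odel operations and contains each $N\cap V_\alpha$. Thus $N\models$ ZF, just as for HOD \cite[Chapter 13]{Jech}. Clearly $\Seq\subseteq N$.

\begin{lemma}\label{lemma:DC}
The narrow model satisfies DC$_\delta$ for every $\delta<\theta$. The wide model satisfies DC$_\theta$.
\end{lemma}
\begin{proof}
As $L[G]$ satisfies choice, it suffices to show that $N$ contains every sequence $\langle x_\xi\mid\xi<\delta\rangle\in L[G]$ of members of $N$, where $\delta<\theta$ in the narrow case and $\delta\leq\theta$ in the wide case. Choose a function $c$ on $\delta$ with $c(\xi)=\langle\alpha_\xi,E_\xi\rangle$ and $x_\xi=\val(\alpha_\xi,a\res E_\xi)$. We need a support $E$ that includes all the $E_\xi$ and satisfies $c\in\OD_E$.

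In the narrow case, $c\in L$ by (E2), and $E=\bigcup_{\xi<\delta}E_\xi$ works. In the wide case, (E3) gives a name for $c$ in the level-$\theta$ forcing, together with maximal antichains of size at most $\theta$ that decide its values. Let $E$ consist of the coordinates that occur in these antichains and the members of all supports that occur in the decided values. This is a union in $L$ of at most $\theta$ wide sets, so it is wide, and $c$ can be read off from the antichains and $a\res E$.
\end{proof}

\subsection{Supports}
Let $p$ be a condition and $s\in\Seq$ with $\supp(p)\subseteq dom(s)$. We say that $s$ \textit{obeys} $p$ if $s(i)(\varepsilon)=p(i,\varepsilon)$ for all $\langle i,\varepsilon\rangle\in dom(p)$. If $hp$ denotes the condition obtained by transporting $p$ along a move $h$, then $a\circ h$ obeys $p$ exactly when $hp\in G$.

\begin{lemma}\label{lemma:continuity}
Suppose that $\varphi(a\res E,x)$ holds in $\langle L[G],\in,\Seq\rangle$, where $E$ is a support and $x\in L$. Then there is a $p\in G$ with $\supp(p)\subseteq E$ such that $\varphi(a\circ h,x)$ holds for every move $h$ of $E$ for which $a\circ h$ obeys $p$.
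\end{lemma}
\begin{proof}
Let $r\in G$ force $\varphi(a\res E,x)$, and put $p=r\res E$. Given any $r'\supseteq p$, use (M1) and (M2) to find a $\pi$ that fixes $E$ pointwise and sends $\supp(r)-E$ outside $\supp(r')$. Then $\pi r$ is compatible with $r'$ and forces $\varphi(a\res E,x)$. So $p$ already forces this statement. Extending a move $h$ by (M2), we see that $hp$ forces $\varphi(a\circ h,x)$.
\end{proof}

\begin{lemma}\label{lemma:density}
Let $D\subseteq E$ and $F$ be supports, and let $p$ be a condition such that $\supp(p)\subseteq E$ and $p\res D\in G$. Then there is a move $h$ of $E$ such that $h$ is the identity on $D$, $h[E-D]\cap F=\emptyset$, and $a\circ h$ obeys $p$.
\end{lemma}
\begin{proof}
Given a condition $r$, take a move $h$ of $E$ that is the identity on $D$ and sends $E-D$ outside $F\cup\supp(r)$. Then $r\cup h(p\res(E-D))$ is a condition. By density, $h(p\res(E-D))\in G$ for some move $h$ of the required form.
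\end{proof}

\begin{lemma}\label{lemma:supports}
Let $E$ and $F$ be supports.
\begin{enumerate}
\item If $a_i\in\OD_E$, then $i\in E$.
\item $\OD_E\cap\OD_F=\OD_{E\cap F}$.
\item If $X\in N\cap\OD_E$ and $X\subseteq\OD_E$, then $X$ is well-orderable in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $a_i=\val(\alpha,a\res E)$ and $i\notin E$. Apply Lemma \ref{lemma:continuity} to this equation and the support $E\cup\{i\}$. By Lemma \ref{lemma:density}, there is then a move $h$ that fixes $E$ pointwise such that $h(i)\neq i$ and $a_{h(i)}=\val(\alpha,a\res E)=a_i$. This is impossible.

(2) Let $D=E\cap F$, and suppose that $x=\val(\alpha,a\res E)=\val(\beta,a\res F)$. By Lemma \ref{lemma:continuity}, there is a $p\in G$ with $\supp(p)\subseteq E\cup F$ such that
\begin{equation}\label{eq:agree}
\val(\alpha,a\circ(g\res E))=\val(\beta,a\circ(g\res F))
\end{equation}
for every move $g$ of $E\cup F$ for which $a\circ g$ obeys $p$. Let $R$ be the set of all $s\in\Seq$ with domain $E$ that extend $a\res D$ and obey $p\res E$. Then $R\in\OD_D$ and $a\res E\in R$. So to show that $x\in\OD_D$, it suffices to show that $\val(\alpha,s)=x$ for all $s\in R$.

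Let $s=a\circ h\in R$. Since the $a_i$ are distinct, $h$ is the identity on $D$. By Lemma \ref{lemma:density}, take a move $k$ of $F$ such that $k$ is the identity on $D$, $k[F-D]$ is disjoint from $E\cup h[E]$, and $a\circ k$ obeys $p\res F$. Then \eqref{eq:agree} applies both to $g=h\cup k$ and to $g=\mathrm{id}_E\cup k$. Hence
$$\val(\alpha,a\circ h)=\val(\beta,a\circ k)=\val(\alpha,a\res E)=x.$$
The inclusion $\OD_D\subseteq\OD_E\cap\OD_F$ is clear.

(3) Order each $x\in X$ by the least $\alpha$ with $x=\val(\alpha,a\res E)$. This ordering is a subset of $N$ definable from $X$ and $a\res E$, so it is in $N$.
\end{proof}

\subsection{Independent families in the models}
Two different blocks give mutually independent sets of generics. This is enough to build a ladder up to the first singular cardinal above $\theta$. No generic subsets are added directly to a singular cardinal, so there we use sequences of generics taken from cofinally many lower levels.

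\begin{lemma}\label{lemma:antichain}
In $L$, there is a definable sequence $\langle t_\xi\mid\xi\in Ord\rangle$ of sets of blocks such that
\begin{enumerate}
\item $t_\xi\not\subseteq t_\eta$ whenever $\xi\neq\eta$;
\item $E_\xi=\{\langle b,0\rangle\mid b\in t_\xi\}$ is narrow; and
\item $t_\xi$ has at most one block of each level, and these levels are at most $\max\{\theta,|\xi|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu\geq\theta$ be a cardinal. If $\mu$ is regular, put $K_\mu=\{\mu\}$. If $\mu$ is singular, let $K_\mu$ be the $L$-least cofinal subset of $\mu$ that has order type $\cf(\mu)$ and consists of regular cardinals greater than $\max\{\theta,\cf(\mu)\}$. Let $\tau_\mu$ be the order type of $K_\mu$, so that $\tau_\mu<\min K_\mu$. Let $T_\mu$ be the set of all sets of blocks of the form
$$\{\langle\kappa,\tau_\mu,f(\kappa)\rangle\mid\kappa\in K_\mu\},\qquad\text{where } f\in\prod_{\kappa\in K_\mu}\kappa^+.$$
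Then $|T_\mu|\geq\mu^+$; for singular $\mu$ this is K\"onig's theorem.

Suppose that $t\in T_\mu$, $t'\in T_\nu$ and $t\subseteq t'$. Then $\tau_\mu=\tau_\nu$ and $K_\mu\subseteq K_\nu$. The two sets have the same order type, which is $1$ or a regular cardinal, so $K_\mu$ is cofinal in $K_\nu$. Hence $\mu=\sup K_\mu=\sup K_\nu=\nu$, and it follows that $t=t'$.

There are $\mu^+$ ordinals $\xi$ with $\max\{\theta,|\xi|\}=\mu$. Assign distinct members $t_\xi$ of $T_\mu$ to them, using the $L$-least injection. Then (1) and (3) hold. For (2), let $\gamma$ be regular. If $\gamma\leq\tau_\mu$, no member of $K_\mu$ is at most $\gamma$, and otherwise $|K_\mu|<\gamma$.
\end{proof}

\begin{lemma}\label{lemma:ladders}
In both models, there are $\theta$-ladders of every length.
\end{lemma}
\begin{proof}
Let $B_\xi=\{s\in\Seq\mid dom(s)=E_\xi\}$. For every $\lambda$, the sequence $\langle B_\xi\mid\xi<\lambda\rangle$ is definable from $\lambda$, so it is in $N$. If $\mu=\max\{\theta,|\xi|\}$, then each $s\in B_\xi$ is determined by the set $\{\langle i,\varepsilon\rangle\mid s(i)(\varepsilon)=1\}\subseteq E_\xi\times\mu$. Using the $L$-least injection of $E_\xi\times\mu$ into $\mu$, we may identify $B_\xi$ with a subset of $P(\mu)\subseteq P(\max\{\theta,\xi\})$, uniformly in $\xi$. It remains to check independence in $N$.

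Suppose that $f\in N$ injects $B_\xi$ into $\bigsqcup_{\eta\in\lambda-\{\xi\}}B_\eta$, and let $F$ be a support with $f\in\OD_F$. By (M1), take a move $h$ of $E_\xi$ with $h[E_\xi]\cap F=\emptyset$. Then $f(a\circ h)=\langle\eta,a\circ k\rangle$ for some $\eta\neq\xi$ and some move $k$ of $E_\eta$. As $f$ is injective, $a\circ h\in\OD_{F\cup k[E_\eta]}$. Pick $b\in t_\xi-t_\eta$ and let $i=h(\langle b,0\rangle)$. Then $a_i\in\OD_{F\cup k[E_\eta]}$. But $i\notin F$, and $k[E_\eta]$ contains no coordinate of the block $b$. This contradicts Lemma \ref{lemma:supports}(1).
\end{proof}

The next lemma is the only place where supports have to be narrow.

\begin{lemma}\label{lemma:start}
In the narrow model, every non-well-orderable set has an independent sequence of subsets of length $\theta$.
\end{lemma}
\begin{proof}
Let $X\in N$ be non-well-orderable in $N$, say $X=\val(\beta,a\res E)$. By Lemma \ref{lemma:supports}(3), there is a $y\in X-\OD_E$. Write $y=\val(\alpha,a\res(E\cup S))$, where $S$ is a support disjoint from $E$. Call a move of $E\cup S$ \textit{admissible} if it is the identity on $E$. For such a move $h$, put
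$$y_h=\val(\alpha,a\circ h)\in\OD_{E\cup h[S]}.$$
Apply Lemma \ref{lemma:continuity} to the statement
$$\val(\alpha,s)\in\val(\beta,s\res E)\ \land\ \val(\alpha,s)\notin\OD(s\res E),$$
which is true of $s=a\res(E\cup S)$. We get a $p\in G$ with $\supp(p)\subseteq E\cup S$ such that $y_h\in X-\OD_E$ whenever $h$ is admissible and $a\circ h$ obeys $p$.

For each level $\kappa$, let $\delta_\kappa<\kappa$ be least such that $\varepsilon<\delta_\kappa$ for all $\langle i,\varepsilon\rangle\in dom(p)$ with $i$ of level $\kappa$. For $n<\theta$, extend $p$ to $p_n$ as follows: for each $i\in S$, of level $\kappa$ say, put
$$p_n(i,\delta_\kappa+m)=0\ \text{ for } m<n,\qquad p_n(i,\delta_\kappa+n)=1.$$
Because $S$ is narrow and $n<\theta$, $p_n$ is a condition. Also $p_n\res E=p\res E\in G$. Let $H_n$ be the set of admissible moves $h$ such that $a\circ h$ obeys $p_n$. If $h\in H_n$ and $j\in h[S]$ has level $\kappa$, then the first position at or above $\delta_\kappa$ where $a_j$ takes the value $1$ is $\delta_\kappa+n$. Consequently,
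\begin{equation}\label{eq:disjoint}
h[S]\cap k[S]=\emptyset\quad\text{whenever } h\in H_n,\ k\in H_m\text{ and } m\neq n.
\end{equation}

Let $X_n=\{y_h\mid h\in H_n\}\subseteq X-\OD_E$. Equivalently, $X_n$ is the set of values $\val(\alpha,s)$, where $s\in\Seq$ has domain $E\cup S$, extends $a\res E$ and obeys $p_n$. So the sequence $\langle X_n\mid n<\theta\rangle$ is in $\OD_E$, and hence in $N$.

Suppose that $f\in N$ injects $X_n$ into $\bigsqcup_{m\in\theta-\{n\}}X_m$, and let $F\supseteq E$ be a support with $f\in\OD_F$. By Lemma \ref{lemma:density}, there is an $h\in H_n$ with $h[S]\cap F=\emptyset$. Then $f(y_h)=\langle m,y_k\rangle$ for some $m\neq n$ and $k\in H_m$. As $f$ is injective, $y_h\in\OD_{F\cup k[S]}$. By \eqref{eq:disjoint} and the choice of $h$,
$$(E\cup h[S])\cap(F\cup k[S])=E.$$
So $y_h\in\OD_E$ by Lemma \ref{lemma:supports}(2), which is a contradiction.
\end{proof}

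\subsection{Independence results}
We can now prove stronger forms of Theorems \ref{thm:main} and \ref{thm:reals}.

\begin{theorem}\label{thm:general}
Let $\theta$ be an infinite regular cardinal of $L$. The narrow and wide models are models of ZF with the same cofinalities as $L$, and in both of them $P(\theta)$ is not well-orderable. Moreover,
\begin{enumerate}
\item the narrow model satisfies DC$_\delta$ for all $\delta<\theta$, and in it a set carries a weak Hume function if and only if it is infinite and well-orderable;
\item the wide model satisfies DC$_\theta$, and in it no set $X$ with $P(\theta)\preceq X$ carries a weak Hume function.
\end{enumerate}
\end{theorem}
\begin{proof}
The assertion about cofinalities follows from (E1), since $L\subseteq N\subseteq L[G]$. Dependent choice is Lemma \ref{lemma:DC}. By Lemma \ref{lemma:ladders} and Corollary \ref{cor:ladder}, in both models $P(\theta)$ is not well-orderable and no set $X$ with $P(\theta)\preceq X$ carries a weak Hume function. This proves (2).

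For (1), work in the narrow model, and suppose that a non-well-orderable set $X$ carries a weak Hume function. By Lemma \ref{lemma:start}, $X$ has an independent sequence of subsets of length $\theta$. Lemma \ref{lemma:count}, applied to the inclusion maps, gives $P(\theta)\preceq X$. We have just seen that this is impossible. The well-orderable sets are covered by Proposition \ref{prop:WO}.
\end{proof}

\noindent Together with Proposition \ref{prop:WO}, part (1) with $\theta=\omega_1$ gives Theorem \ref{thm:main}. Part (2) with $\theta=\omega$ gives Theorem \ref{thm:reals}. Taking $\theta$ larger shows that no fixed amount of dependent choice restores Unboundedness.

\begin{proof}[Proof of Theorem \ref{thm:plenitude}]
Let $\Sigma$ say that there are $\omega$-ladders of every length. A ladder is a pure set, and so is any injection between pure sets, so $\Sigma$ is a statement about the pure sets. Assume $\ZFU^\#+\Sigma$, and suppose that $\mathbb R$, and hence $P(\omega)$, is realized. By Lemma \ref{lemma:climb}, applied to the class of urelements, $P(\lambda)$ is realized for every ordinal $\lambda\geq\omega$. Thus Plenitude holds.

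For consistency, work in the wide model $N$ with $\theta=\omega$, and use the standard interpretation of $\ZFU$ in ZF (see \cite{HamkinsYao}). Its urelements are all pairs $\langle0,x\rangle$. Its sets are, recursively, the pairs $\langle1,y\rangle$ where $y$ is a set of objects of the interpretation, and the members of $\langle1,y\rangle$ are the members of $y$. The pure sets of this model of $\ZFU$ are isomorphic to $N$, so $\Sigma$ holds by Lemma \ref{lemma:ladders}. Every function of $N$ between sets of objects is represented in the interpretation. So DC holds, equinumerosity is computed as in $N$, and $\mathbb R$ is realized. Finally, let $\#\langle1,y\rangle=\langle0,z\rangle$, where $z$ is the Scott cardinal of $y$ in $N$. This is a Hume function on the urelements. Since it is definable in $N$, Separation and Replacement hold in the expanded language.
\end{proof}

\end{document}
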